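# A surface-order gain in the comparison of Maxwell and Dirichlet eigenvalues

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, with outer normal $\nu$, surface measure $\sigma$ and boundary area $|\partial\Omega|$. Let $\alpha_1\le\alpha_2\le\dots$ be the eigenvalues of
$$\operatorname{curl}\operatorname{curl}u=\alpha u,\qquad \operatorname{div}u=0,\qquad u\times\nu|_{\partial\Omega}=0,$$
and let $\lambda_1<\lambda_2\le\dots$ be those of the Dirichlet Laplacian $A$. Put
$$N_M(\lambda)=\#\{j:\alpha_j<\lambda\},\qquad N_D(\lambda)=\#\{j:\lambda_j\le\lambda\}.$$

**Previous results.** Rohleder [R] proved $\alpha_{2k+1}\le\lambda_k$ for all $k$. He proved strictness for simple $\lambda_k$ and for polyhedra, and asked whether it always holds. Fries–Goffeng–Miranda and Hua–Münch–Zhang (2024) developed his method for differential forms. To my knowledge, $2k+1$ remains the best index for general domains in $\mathbb R^3$. Growing index shifts have been studied for the scalar Neumann–Dirichlet comparison, by Filonov–Safarov and Freitas among others.

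For *smooth* domains whose periodic billiard trajectories have measure zero, two-term Weyl asymptotics (Ivrii, Safarov–Vassiliev) lead to $N_M-2N_D\sim|\partial\Omega|\lambda/8\pi$. I do not claim that case as new. Without those hypotheses, the remainder estimates I know are at least as large as this difference. This account and the references are from memory.

**New results.** We obtain a gain of this order with neither hypothesis. Let $\vartheta\in[0,1]$ be the proportion of billiard chords that lie on periodic trajectories (see Section 3).

**Theorem 1.** For every bounded connected Lipschitz domain,
$$\liminf_{\lambda\to\infty}\frac{N_M(\lambda)-2N_D(\lambda)}{\lambda}\ \ge\ \Big(1-\frac{2\vartheta}3\Big)\frac{|\partial\Omega|}{8\pi}\ \ge\ \frac{|\partial\Omega|}{24\pi}.$$

**Corollary 2.** For every such domain there are $c_\Omega>0$ and $k_0(\Omega)$ such that
$$\alpha_{2k+\lceil c_\Omega k^{2/3}\rceil}\le\lambda_k\quad(k\ge1),\qquad\qquad \alpha_{2k+\lceil 0.97\,k^{2/3}\rceil}<\lambda_k\quad(k\ge k_0).$$

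The exponent $2/3$ is optimal, as is the constant $1/8\pi$ when $\vartheta=0$. The proof gives no effective value of $k_0$ or $c_\Omega$.

In particular, Rohleder's inequality is strict for all but finitely many $k$ on every domain. Exceptions do occur.

**Proposition 3.** If $\lambda_k$ has multiplicity at most two, then $\alpha_{2k+1}<\lambda_k$. This fails for multiplicity three: on a ball, $\alpha_9=\lambda_4$.

To prove Theorem 1, we bound $N_M-2N_D$ below by the negative index of a form involving only $A$. We then show that at high frequency this form decomposes along billiard trajectories, and estimate its index on each trajectory.

Scalars are complex, inner products are linear in the first argument, and $n_-$ denotes the negative index of a Hermitian form.

## 2. Reduction to the Dirichlet Laplacian

Let $B$ be the operator of the form $\mathfrak b[u]=\|\operatorname{div}u\|^2+\|\operatorname{curl}u\|^2$ on $H(\operatorname{div};\Omega)\cap H_0(\operatorname{curl};\Omega)$. We use the following facts from [CD, R]. The operator $B$ has compact resolvent. On $H_0^1(\Omega)^3$, $\mathfrak b$ is the componentwise Dirichlet form. Finally,
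$$\ker(B-\mu)=\nabla\ker(A-\mu)\oplus\{\text{Maxwell eigenfields with eigenvalue }\mu\}.\tag{1}$$

**Lemma 4.** Let $\mu\notin\operatorname{spec}A$ be real and $R=(A-\mu)^{-1}$. On finite linear combinations of Dirichlet eigenfunctions define
$$t_\mu[f]=\langle ARf,f\rangle-\sum_{j=1}^3\langle R\partial_jf,\partial_jf\rangle .$$
Then $N_M(\mu)-2N_D(\mu)\ge n_-(t_\mu)$.

*Proof.* Let $q=\mathfrak b-\mu$ and $w_f=\nabla Rf-R\nabla f$. By (1), $(B-\mu)\nabla Rf=\nabla f$. Hence $q(w_f,u)=0$ for all $u\in H_0^1(\Omega)^3$, and
$$q[w_f]=q(\nabla Rf,w_f)=\langle\nabla f,w_f\rangle=t_\mu[f].$$
Let $f$ range over a space on which $t_\mu$ is negative definite. Let the components of $u$ range over the Dirichlet spectral subspace below $\mu$. Then $q[w_f+u]=t_\mu[f]+q[u]<0$ unless $(f,u)=0$. The min-max principle and (1) give $N_M(\mu)+N_D(\mu)\ge n_-(t_\mu)+3N_D(\mu)$. ∎

Adjoining Helmholtz solutions to Dirichlet eigenfunctions is Filonov's idea [F]. Here the commutators $w_f$ replace his plane waves.

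## 3. Billiards in a Lipschitz domain

By Rademacher's theorem and the area formula, almost every oriented line meets $\partial\Omega$ finitely often, always transversally and at points of differentiability. A *chord* is a component of the intersection of such a line with $\Omega$.

The standard measure on lines induces a measure on chords. In terms of the direction $\omega$ and either endpoint $y$, it is $|\omega\cdot\nu(y)|\,d\sigma\,d\omega$. Its total mass is $\pi|\partial\Omega|$.

The reflection $r_y\omega=\omega-2(\omega\cdot\nu)\nu$ therefore defines, almost everywhere, an invertible measure-preserving map on chords. By Poincaré recurrence, almost every trajectory has infinite length in both time directions. The suspension of this map is the billiard flow $\Phi_t$ on $Z=\Omega\times S^2$. It preserves $dz=dx\,d\omega$.

Split $Z=Z_{\rm ap}\cup Z_{\rm per}$ into aperiodic and periodic points, and define $\vartheta$ by letting the periodic chords have measure $\vartheta\pi|\partial\Omega|$. For periodic $z$, let $\ell(z)$ be the least period and $p(z)$ the number of reflections per period. Let $p_I(z)$ count the reflections during a bounded time interval $I$. Invariance of the chord measure gives
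$$\int_{Z_{\rm ap}}\frac{p_I}{|I|}\,dz=(1-\vartheta)\pi|\partial\Omega|,\qquad \int_{Z_{\rm per}}\frac p\ell\,dz=\vartheta\pi|\partial\Omega|.\tag{2}$$

**Lemma 5.** The periodic trajectories that lie in some plane form a null set.

*Proof.* Let $N_y\subset\mathbb{RP}^3$ be the normal line at $y$.

*Step 1: pairs of intersecting normals.* If $Y$ is a plane or a smooth quadric, then $\{y:N_y\subset Y\}$ is $\sigma$-null. Indeed, the tangent planes of $Y$ and $\partial\Omega$ agree almost everywhere on their intersection.

For $c\in\mathbb{RP}^3$ put $S_c=\{y:c\in N_y\}$. Two such sets intersect within a line, so $\mathcal C=\{c:\sigma(S_c)>0\}$ is countable. We claim that almost every pair $(y,y')$ with $N_y\cap N_{y'}\neq\emptyset$ lies in $S_c\times S_c$ for some $c\in\mathcal C$.

Suppose a positive measure of these pairs had $y'\notin\bigcup_{\mathcal C}S_c$. By Fubini, there would be three distinct lines, all met by $N_{y'}$ for a positive measure of such $y'$. If the three lines are pairwise skew, their common transversals lie in a smooth quadric, which is impossible. So two of them meet at a point $c$, and each transversal lies in their plane or passes through $c$. Almost all these $y'$ then lie in $S_c$, so $c\in\mathcal C$, a contradiction.

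Next fix $c\in\mathcal C$ and $y\notin S_c$. If $y'\in S_c$ and $N_{y'}$ meets $N_y$, then $N_{y'}$ lies in the plane spanned by $c$ and $N_y$. Such $y'$ form a null set. This proves the claim.

The normal lines at the vertices of a planar trajectory lie in its plane, so they meet projectively. Also, a $\sigma\otimes\sigma$-null set of endpoint pairs gives a null set of chords, because $y'\mapsto (y'-y)/|y'-y|$ is locally Lipschitz. Thus, outside a null set, all vertices of a planar periodic trajectory lie in a single $S_c$ with $c\in\mathcal C$.

*Step 2: concurrent normals.* If $c$ is at infinity, the velocity component perpendicular to the common normal direction is conserved. Periodicity forces it to vanish, which is a null condition.

Otherwise take $c=0$. Then $b=|x\times\omega|$ is conserved, and we may assume $b>0$. Let $y_1,\dots,y_p$ be the vertices and $R_j=|y_j|$. Transversality gives $R_j>b$. Let $\epsilon_j$ be the sign of $y_j\cdot\omega$ on arrival at $y_j$. Adding the polar angles swept by the chords gives
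$$\Psi(b,R):=\sum_j\epsilon_j\arccos(b/R_j)\in\pi\mathbb Z .$$

Suppose these trajectories have positive measure. Passing to a subset, fix $p$, the signs and the value of $\Psi$, and parametrize the trajectories by a positive-measure set $\mathcal A$ of initial lines. By Lusin's theorem we may assume that the vertices are continuous on $\mathcal A$.

Move a given initial line within $\mathcal A$ by a distance $\eta\to0$. If the line arriving at $y_j$ moves by $O(\eta)$, then so does $y_j$, by differentiability and transversality. So does the next line, since the normal at the vertex is radial. By induction all vertices move by $O(\eta)$. The tangent plane at $y_j$ is $y_j^\perp$, so each $R_j$ changes by $o(\eta)$.

Since $db\ne0$ on the space of lines, $\partial_b\Psi=0$ at the density points of $\mathcal A$. Repeating the argument gives $\partial_b^n\Psi=0$ for all $n\ge1$, almost everywhere on $\mathcal A$. At such a point, analyticity gives
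$$\sum_j\epsilon_j(R_j^2-s^2)^{-1/2}=0\qquad(|s|<\min_j R_j).$$
Hence $\sum_j\epsilon_jR_j^{-2n-1}=0$ for all $n\geq 0$, so the signs belonging to each radius sum to zero. But every vertex of maximal radius has $\epsilon_j=1$. This is a contradiction. ∎

The next lemma is where nonplanarity is used.

**Lemma 6.** Let $\omega_1,\dots,\omega_p$ be the successive directions of a nonplanar periodic trajectory, and let
$$Q_c=\Big((c+i\operatorname{sgn}(j-l))(1-\omega_j\cdot\omega_l)\Big)_{j,l=1}^p .$$
Then $n_-(Q_c)\ge p/6$ for all real $c$, and $n_-(Q_c)\ge p/6+2$ for all sufficiently large $c$.

*Proof.* Write $Q_c=J+cK$, where $K_{jl}=1-\omega_j\cdot\omega_l$. The $\omega_j$ span $\mathbb R^3$, and the chord lengths $\ell_j$ satisfy $\sum\ell_j(1,\omega_j)=(\ell,0)$.Ap So the vectors $(1,\omega_j)$ span $\mathbb R^4$, and $K$ has rank four and three negative eigenvalues.

The polynomial $d(c)=\det Q_c$ has degree at most four. It vanishes at $\pm i$, where $Q_c$ is strictly triangular. Since cyclically consecutive directions differ,
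$$d'(i)=\pm K_{1p}\prod_{j<p}2iK_{j+1,j}\ne0 .$$
Thus $\deg d\ge2$, and $d$ has at most two real zeros, counted with multiplicity.

Let $J_0$ be the compression of $J$ to $\ker K$, and let $n_0$ be its nullity. Its spectrum is symmetric about zero because $\bar J=-J$ and $K$ is real. As $c\to+\infty$, the Schur complement of $Q_c$ on $\ker K$ is $J_0+O(1/c)$. Hence $d(c)=O(c^{4-n_0})$, so $n_0\le2$. For large $c$ we obtain
$$n_-(Q_c)\ge3+\frac{p-4-n_0}2\ge\max\Big(3,\frac p2\Big)\ge\frac p6+2 .$$
The nullity of $Q_c$ is at most the order of vanishing of $d$ at $c$. So the index can fall by at most two as $c$ moves along $\mathbb R$. ∎

## 4. The high-frequency limit

Fix a sequence $h\to0$, and let $\operatorname{Lim}$ be the limit along a free ultrafilter on it. Extend functions on $\Omega$ by zero. Put
$$H=\tfrac h2(A-h^{-2}),\qquad H_0=\tfrac h2(-\Delta-h^{-2}),\qquad v_j=-ih\partial_j,\qquad \Pi_L=1_{[-L,L]}(H),$$
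where $H_0$ acts on distributions in $\mathbb R^3$. For Hilbert–Schmidt operators put $\langle X,Y\rangle_h=h^2\operatorname{Tr}(Y^*X)$, with norm $\|X\|_h$.

### 4.1. Counting eigenvalues in a window

We use the Rellich–Nečas theorem for Lipschitz domains [N, Ch. 5; MS]. If $u\in\operatorname{dom}A$, then $\partial_\nu u\in L^2(\sigma)$, and for every smooth real vector field $\mathbf n$,
$$\int_{\partial\Omega}(\mathbf n\cdot\nu)|\partial_\nu u|^2=\operatorname{Re}\int_\Omega\Big(2\Delta u\ \mathbf n\cdot\nabla\bar u+2\sum_{j,l}\partial_j\mathbf n_l\,\partial_ju\,\partial_l\bar u-(\operatorname{div}\mathbf n)|\nabla u|^2\Big).$$
Choose $\mathbf n$ with $\mathbf n\cdot\nu\ge c>0$. Substitute $\Delta u=-h^{-2}u-2h^{-1}Hu$ and integrate $\mathbf n\cdot\nabla|u|^2$ by parts. With $\Gamma u=\frac h2\partial_\nu u$, this gives
$$\|\Gamma\Pi_L\|\le C_L ,\tag{3}$$
as in Barnett–Hassell [BH].

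For $u\in\operatorname{dom}A$ we have $H_0u=Hu+(\Gamma u)\sigma$. The functions $G_\pm(x)=e^{\pm i|x|/h}/(2\pi h|x|)$ are fundamental solutions of $H_0$. Since $u$ has compact support,
$$u=G_\pm*Hu+G_\pm*((\Gamma u)\sigma).\tag{4}$$
Now $|x|^{-2}$ is locally integrable. So the two convolution operators, from $L^2(\Omega)$ and from $L^2(\sigma)$ into $L^2(\Omega)$, are bounded in $\|\cdot\|_h$. By (3) and (4), $h^2\operatorname{rank}\Pi_1=\|\Pi_1\|_h^2\le C$. This holds for every $h\le1$, so
$$\#\{j:|\sqrt{\lambda_j}-\kappa|\le1\}\le C(1+\kappa)^2\quad(\kappa\ge0),\qquad h^2\operatorname{rank}\Pi_L\le C(1+L)^3.\tag{5}$$

### 4.2. Semiclassical densities

A *family* is a sequence of operators $X=X_h:L^2(\Omega)\to L^2_{\rm loc}(\mathbb R^3)$ with $\|\varphi X\|_h$ bounded for each $\varphi\in C_c^\infty$. A *window family* is a sequence bounded in operator norm with $X=\Pi_LX$ for some fixed $L$. By (5), it is a family.

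For $a\in C_c^\infty(\mathbb R^6)$ write $\operatorname{Op}(a)=\varphi\, a(x,-ih\nabla)\varphi$, where the cutoff $\varphi$ equals one near the spatial support of $a$. The semiclassical measures of two families are defined by
$$\int a\,d\mu_{X,Y}=\operatorname{Lim}\langle\operatorname{Op}(a)X,Y\rangle_h .$$
We use their standard properties [Z, Chs. 4–5]. These follow from operator-norm estimates in the symbolic calculus, so they apply to families.

- The measure $\mu_X=\mu_{X,X}$ is positive, $\operatorname{Lim}\|\operatorname{Op}(a)X\|_h^2=\int|a|^2d\mu_X$, and $\mu_{X,Y}$ satisfies the Cauchy–Schwarz inequality.
- We have $i[H_0,\operatorname{Op}(a)]=\operatorname{Op}(\xi\cdot\nabla_xa)+O(h)$. Consequently, over any open set where $H_0X=Y$,
$$\xi\cdot\nabla_x\mu_X=-2\operatorname{Im}\mu_{Y,X}.\tag{6}$$

Let $\mathfrak m$ be Lebesgue measure on $\Omega$, or a restriction of $\sigma$. Suppose $Xf=G_\pm*((C_hf)\mathfrak m)$, with $C_h:L^2(\Omega)\to L^2(\mathfrak m)$ uniformly bounded. Then
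$$\|\operatorname{Op}(a)X\|_h^2\le C\int\|\operatorname{Op}(a)\,hG_\pm(\cdot-y)\|^2\,d\mathfrak m(y).$$
The function $hG_\pm(\cdot-y)$ has a fixed $L^2_{\rm loc}$ amplitude and phase $\pm|x-y|/h$. Dominated convergence therefore gives
$$\int|a|^2d\mu_X\le C\int\!\!\int_{S^2}\!\int_0^\infty|a(y\pm s\omega,\omega)|^2\,ds\,d\omega\,d\mathfrak m(y).\tag{7}$$
It follows that $\mu_X=F_X\,dx\,d\omega$ for a density $F_X$ on $\mathbb R^3\times S^2$. For Lebesgue measure, $F_X$ is bounded. For surface measure, absolute continuity follows from the area formula, since $\omega\cdot\nu(y)\ne0$ for almost every $(y,\omega)$.

Sums of such families also have densities, and the mixed densities satisfy $|F_{X,Y}|^2\le F_XF_Y$. In particular, $F_{X\pm Y}=F_X$ wherever $F_Y=0$.

By (4), window families have densities, and these vanish outside $Z$. For window families, $\|v_jX\|_h$ and $\|v_jY\|_h$ are bounded. So large $|\xi|$ contributes negligibly in the following limits:
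$$\operatorname{Lim}\langle X,Y\rangle_h=\int_ZF_{X,Y},\qquad \operatorname{Lim}\langle v_jX,Y\rangle_h=\int_Z\omega^jF_{X,Y}.\tag{8}$$
Here $\omega^j$ is the $j$th component of $\omega$.

### 4.3. The reflection law

For smoother boundaries, the reflection of semiclassical measures is due to Gérard–Leichtnam [GL]. We need it for Lipschitz boundaries.

**Lemma 7.** If $X$ is a window family, then $F_X$ is locally absolutely continuous along almost every billiard trajectory, with derivative $-2\operatorname{Im}F_{HX,X}$.

*Proof.* On individual chords this follows from (6). We must show that the endpoint values satisfy $F_X(y,\omega)=F_X(y,r_y\omega)$ almost everywhere.

*Step 1: comparison with a free wave.* Fix an open ball $O$, its concentric double $O'$, and a real $\theta\in C_c^\infty(O')$ equal to one on $O$. Put
$$Y=[H_0,\theta]X+\theta HX,\qquad S_\pm=G_\pm*((\theta\Gamma X)\sigma),\qquad V_\pm=G_\pm*Y .$$
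The family $Y$ is bounded in operator norm, and
$$H_0(\theta X)=Y+(\theta\Gamma X)\sigma.\tag{9}$$
Thus $\theta X=V_\pm+S_\pm$. Let $W=S_+-S_-=V_--V_+$, so that $H_0W=0$. By (6) and (7), $F_{V_\pm}$ is continuous on almost every line, and $F_W$ is bounded and constant on almost every line.

Consider a typical line $y+s\omega$ that meets $\partial\Omega\cap O'$ only at $y\in O$. By (7), $F_{S_+}=0$ for $s<0$ and $F_{S_-}=0$ for $s>0$. If the line leaves $\Omega$ at $y$, then $F_{V_+}=F_X$ for small $s<0$, while $F_{V_+}=F_{S_+}=F_W$ for small $s>0$. If it enters $\Omega$, use $V_-$ in the same way. In both cases, continuity gives
$$F_X(y,\omega)=F_W(y,\omega).\tag{10}$$

*Step 2: the flux of $W$.* For $b\in L^2(S^2)$ let $k_b(x)=\frac{i}{4\pi^2}\int_{S^2}e^{ix\cdot\omega}b(\omega)\,d\omega$. Define $w_b(x)$, an element of the Hilbert space dual to $L^2(\Omega)$, by
$$w_b(x)f=\frac1h\int_{\partial\Omega}k_b\Big(\frac{x-y}h\Big)(\theta\Gamma Xf)(y)\,d\sigma(y)=-\frac1h\int_\Omega k_b\Big(\frac{x-y}h\Big)(Yf)(y)\,dy .$$
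The two expressions agree by (9), and $w_1(x)f=h(Wf)(x)$.

The Agmon–Hörmander estimate states that $\int_{|x-x_0|<R}|k_b|^2\le CR\|b\|_2^2$ for $R\ge1$. Applied to the second expression, it gives
$$\|w_b(x)\|\le C\|b\|_2\qquad\text{uniformly in }x\text{ and }h.\tag{11}$$

For smooth $b$ we have $w_b=\tilde b(-ih\nabla)w_1$, where $\tilde b\in C_c^\infty(\mathbb R^3)$ extends $b$. The current $\mathbf j_b=\operatorname{Re}\langle-ih\nabla w_b,w_b\rangle$ is divergence free, and its weak limit is $\int\omega|b|^2F_W\,d\omega$. For smooth $\varphi$, the divergence theorem and integration along chords give
$$\operatorname{Lim}\int_{\partial\Omega}\varphi\,\nu\cdot\mathbf j_b\,d\sigma=\int_Z(\omega\cdot\nabla\varphi)|b|^2F_W=\iint\varphi\,(\omega\cdot\nu)|b|^2F_W\,d\omega\,d\sigma .$$
By (11), the equality of the outer terms extends to $\varphi\in L^1(\sigma)$. Approximating by simple functions and using (11) again, we obtain
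$$\operatorname{Lim}\int_{\partial\Omega}\operatorname{Re}\langle w_{(\omega\cdot\nu)b_y}(y),w_{b_y}(y)\rangle\,d\sigma=\iint(\omega\cdot\nu)|b_y|^2F_W\,d\omega\,d\sigma\tag{12}$$
for every bounded measurable map $y\mapsto b_y\in L^2(S^2)$.

*Step 3: symmetry.* Fix $\epsilon>0$. Let $S$ be the set of differentiability points $y\in\partial\Omega\cap O$ such that
$$|(y'-y)\cdot\nu(y)|\le\epsilon|y'-y|\qquad\text{for all }y'\in\partial\Omega\cap O'.$$
Let $y\in S$, and let $b$ be smooth, odd under $r_y$, and supported in $\{|\omega\cdot\nu(y)|>\epsilon\}$. Then $k_b$ vanishes on $\nu(y)^\perp$. By nonstationary phase, it decays rapidly in the cone $|x\cdot\nu(y)|\le\epsilon|x|$.

The surfaces $\Sigma_h=h^{-1}(y-(\partial\Omega\cap O'))$ lie in this cone. They have area $O(R^2)$ in balls of radius $R$, and they approach $\nu(y)^\perp$ locally uniformly. Hence (3) and the first expression for $w_b$ give
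$$\|w_b(y)\|^2\le C\int_{\Sigma_h}|k_b|^2\longrightarrow0 .$$
This is an ordinary limit, so dominated convergence in $y$ is available.

Now let $b$ be smooth, and let $S'\subset S$ be any measurable set on which $\operatorname{supp}b\subset\{\omega\cdot\nu(y)>\epsilon\}$. Apply the last limit to the odd functions $b-b\circ r_y$ and $(\omega\cdot\nu)(b+b\circ r_y)$. It shows that the left sides of (12) for $b_y=1_{S'}(y)b$ and for $b_y=1_{S'}(y)\,b\circ r_y$ sum to zero. Therefore
$$\int_{S'}\int(\omega\cdot\nu)|b|^2\big(F_W(y,\omega)-F_W(y,r_y\omega)\big)\,d\omega\,d\sigma=0 .$$
So $F_W(y,\omega)=F_W(y,r_y\omega)$ almost everywhere on $\{y\in S,\ |\omega\cdot\nu|>\epsilon\}$. On this set (10) applies to both directions. Countably many choices of $(O,\epsilon)$ cover almost every $(y,\omega)$. ∎

### 4.4. An Egorov theorem

Equip the $\|\cdot\|_h$-bounded sequences of operators on $L^2(\Omega)$ with the form $\operatorname{Lim}\langle\cdot,\cdot\rangle_h$. Divide by null sequences and complete. Let $\mathcal K$ be the closure of the window families in the resulting Hilbert space.

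Functions of $H$ act on $\mathcal K$ by left multiplication, and $e^{itH}$ is a strongly continuous unitary group there. We use the convention $f(E)=\int\hat f(t)e^{itE}dt$. For Schwartz $f$ we have $f(H)=\int\hat f(t)e^{itH}dt$ on $\mathcal K$, because on window families the Riemann sums converge uniformly in $h$.

By (8), $(X,Y)\mapsto F_{X,Y}$ extends to a bounded sesquilinear map $\mathcal K\times\mathcal K\to L^1(Z)$. For $a\in L^\infty(Z)$ define an operator $M(a)$ on $\mathcal K$ by
$$\langle M(a)X,Y\rangle=\int_Z aF_{X,Y}.$$

Let $a\in C_c^\infty(\Omega\times\mathbb R^3)$, with the cutoff in $\operatorname{Op}(a)$ supported in $\Omega$. For a window family $X$, the commutator formula bounds $\|H\operatorname{Op}(a)X\|_h$, so $\|(1-\Pi_L)\operatorname{Op}(a)X\|_h\le C/L$. Thus $\operatorname{Op}(a)$ preserves $\mathcal K$ and acts there as $M(a|_Z)$. The symbolic calculus gives $M(a)M(b)=M(ab)$ for such symbols. Separate weak-* continuity extends this to all $a,b\in L^\infty(Z)$.

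For a window family $X$, put $X_t=e^{-itH}X$. The map $t\mapsto F_{X_t}$ is $C^1$ in $L^1(Z)$, with derivative $2\operatorname{Im}F_{HX_t,X_t}$. By Lemma 7, $F_{X_t}\circ\Phi_t$ has derivative zero in $L^1(Z)$. Hence
$$e^{itH}M(a)e^{-itH}=M(a\circ\Phi_t).\tag{13}$$

### 4.5. The density of states

For continuous $f=O((1+E^2)^{-1})$, the sequence $f(H)$ defines a vector $[f]\in\mathcal K$, by (5). By cyclicity of the trace, $F_{[f],[g]}$ depends only on $f\bar g$, and this dependence is linear and positive. The Riesz representation theorem gives a measurable family of positive measures $m_z$ with
$$F_{[f],[g]}(z)=\int f\bar g\,dm_z .$$
By (5), almost every $m_z$ is tempered. By (13), the family is invariant under the flow. The measure $\rho=\int_Z m_z\,dz$ is the vague limit of $h^2$ times the eigenvalue counting measure of $H$.

**Lemma 8.** For almost every $z\in Z_{\rm ap}$, $m_z=(2\pi)^{-3}dE$. For almost every $z\in Z_{\rm per}$ there is a probability measure $P_z$ on $\mathbb R/2\pi\mathbb Z$ such that
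$$m_z=\frac1{4\pi^2\ell(z)}\int\sum_{E\in(\beta+2\pi\mathbb Z)/\ell(z)}\delta_E\ dP_z(\beta).$$

*Proof.* Consider the distribution $\check m_z:\hat f\mapsto\int f\,dm_z$.

*Small times.* Let $a\in C_c^\infty(\Omega\times\mathbb R^3)$. Let $\hat f\in C_c^\infty(-d,d)$, where $d$ is the distance from $\partial\Omega$ to the support of the cutoff in $\operatorname{Op}(a)$. Put $f_h(s)=f(s-h^{-1})+f(-s-h^{-1})$.

With $s=\sqrt A-h^{-1}$ we have $H=s+hs^2/2$ and $|H|\ge|s|/2$. So (5) shows that $f_h(\sqrt A)-f(H)$ has trace norm $o(h^{-2})$. By finite propagation speed for the wave equation, we may then replace $A$ by the free Laplacian in $\operatorname{Tr}(\operatorname{Op}(a)f_h(\sqrt A))$. Computing the free trace gives
$$\operatorname{Lim}h^2\operatorname{Tr}(\operatorname{Op}(a)f(H))=(2\pi)^{-3}\int_Za\,dz\int f\,dE .$$
Thus, near $t=0$, $\check m_z$ agrees with the transform of $(2\pi)^{-3}dE$. Testing with translates of a nonnegative $f$ shows that the $m_z$-measures of unit intervals are bounded.

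*Support.* Let $O$ belong to a countable base of $Z$, and let $J$ be a bounded open interval with rational endpoints. Let $S$ be a measurable subset of
$$S_{O,J}=\{z\in O:\Phi_tz\notin O\text{ for all }t\in J\}.$$
For $\hat f\in C_c^\infty(J)$, (13) gives $M(1_S)f(H)M(1_S)=0$.

Write $f=f_1f_2$ with $f_2=(1+E^2)^{-1}$. For real $g\in C_c^\infty$,
$$\langle M(a)f(H)M(b)[g],[g]\rangle=\langle M(b)g^2(H)M(a)[f_1],[f_2]\rangle .$$
For smooth symbols this is cyclicity of the trace, and it extends to $L^\infty(Z)$ by separate weak-* continuity. Take $a=b=1_S$ and let $g\uparrow1$. We get $\int_S\int f\,dm_z\,dz=0$.

Using a countable dense set of $f$, we conclude that $\check m_z$ vanishes on $J$ for almost every $z\in S_{O,J}$. If $\Phi_{t_0}z\ne z$, then $z\in S_{O,J}$ for some $O$ and some $J\ni t_0$. So $\check m_z$ is supported in $\{0\}$ for aperiodic $z$, which proves the first assertion. For periodic $z$ it is supported in $\ell\mathbb Z$.

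In the periodic case $\check m_z$ contains no derivatives of point masses. Such a derivative would make the convolution of $m_z$ with some Schwartz function unbounded. Hence $m_z$ is $2\pi/\ell$-periodic, with mean density $(2\pi)^{-3}$. This is the second assertion. ∎

### 4.6. A trace formula

Write $\Phi_sz=(x(s),\omega(s))$ and $D=-i\,d/ds$. For aperiodic $z$, let $D$ act in $L^2(\mathbb R)$. For periodic $z$ and a phase $\beta$, let it act in $L^2$ of one period, with the condition $u(s+\ell)=e^{i\beta}u(s)$.

Fix a bounded interval $I$. For a field $S$ of operators on these spaces put
$$\tau(S)=\frac1{4\pi^2}\int_{Z_{\rm ap}}\frac{\operatorname{Tr}(1_IS_z1_I)}{|I|}\,dz+\frac1{4\pi^2}\int_{Z_{\rm per}}\!\int\frac{\operatorname{Tr}S_{z,\beta}}{\ell(z)}\,dP_z(\beta)\,dz .$$
By Lemma 8, $\tau(f(D))=\int f\,d\rho$.

**Lemma 9.** For real $\chi\in C_c^\infty(\mathbb R)$ and real $g\in C_0(\mathbb R)$, let
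$$T_h=(\chi^2g)(H)-\sum_j(v_j\chi(H))^*g(H)\,v_j\chi(H),$$
$$T=\chi(D)\Big(g(D)-\sum_j\omega^j(s)\,g(D)\,\omega^j(s)\Big)\chi(D).$$
Then $\operatorname{Lim}h^2\operatorname{Tr}\psi(T_h)=\tau(\psi(T))$ for every continuous $\psi$ with $\psi(0)=0$.

*Proof.* These operators are uniformly bounded. They are supported in the spectral subspaces belonging to $\operatorname{supp}\chi$, whose normalized traces are bounded. By uniform approximation, we may assume that $\psi$ is a polynomial and $g\in C_c^\infty$. It then suffices to treat the words
$$f_0(H)v_{j_1}f_1(H)\cdots v_{j_n}f_n(H),\qquad f_l\in C_c^\infty .$$
The case $n=0$ was just noted. For $n\ge1$ put $a_l(z)=\omega^{j_l}$. By (8), the limiting normalized trace is
$$\langle M(a_1)f_1(H)\cdots f_{n-1}(H)M(a_n)[f_n],[\bar f_0]\rangle.$$
By (13), this equals $\iint\mathcal I(z,E)\,dm_z(E)\,dz$, where
$$\mathcal I(z,E)=(f_0f_n)(E)\int_{\mathbb R^{n-1}}\prod_{l<n}\hat f_l(t_l)e^{it_lE}\ \prod_{l\le n}a_l(\Phi_{t_1+\dots+t_{l-1}}z)\,dt .$$

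Now consider the corresponding word in $D$ and the $\omega^j(s)$, and use $e^{itD}u(s)=u(s+t)$. For periodic $z$, its trace in the basis $\ell^{-1/2}e^{iEs}$ is
$$\sum_{E\in(\beta+2\pi\mathbb Z)/\ell}\frac1\ell\int_0^\ell\mathcal I(\Phi_sz,E)\,ds .$$
For aperiodic $z$, its kernel at $(s,s)$ is
$$\int\hat f_0(s_1-s)a_1(\Phi_{s_1}z)\hat f_1(s_2-s_1)\cdots a_n(\Phi_{s_n}z)\hat f_n(s-s_n)\,ds_1\cdots ds_n.$$
Integrate this over $Z_{\rm ap}$, substitute $z$ for $\Phi_{s_1}z$ and $t_l=s_{l+1}-s_l$, and integrate in $s_1$. The result is $(2\pi)^{-1}\int_{Z_{\rm ap}}\int\mathcal I\,dE\,dz$. Lemma 8 and flow invariance now give the claim. ∎

## 5. Proof of Theorem 1

Choose the sequence $\lambda=h^{-2}$ to realize the lower limit in the theorem, and call that limit $\gamma$. Fix $\delta\in(0,1)$ such that $E_*=-\delta$ is neither an atom of $\rho$ nor an eigenvalue of any $H$ in the sequence. This excludes only countably many $\delta$.

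Put $\mu=h^{-2}+2E_*/h<\lambda$. Lemma 4 and the monotonicity of $N_M$ give
$$\gamma\ge\operatorname{Lim}h^2n_-(t_\mu)-2\rho([-\delta,0]).\tag{14}$$
With $R_*=(H-E_*)^{-1}$,
$$2h\,t_\mu[f]=\langle(1+2hH)R_*f,f\rangle-\sum_j\langle R_*v_jf,v_jf\rangle .$$

Take an even real $\chi\in C_c^\infty$ equal to one near zero, and set
$$\chi_n(E)=\chi\Big(\frac{E-E_*}n\Big),\qquad g_\epsilon(E)=\frac{E-E_*}{\max(|E-E_*|,\epsilon)^2}.$$
Let $T_h^{n,\epsilon}$ and $T^{n,\epsilon}$ be the operators of Lemma 9 for these two functions.

Consider the form $f\mapsto2h\,t_\mu[\chi_n(H)f]$. Replacing $R_*$ by $g_\epsilon(H)$ is a perturbation of rank at most $4\operatorname{rank}1_{[E_*-\epsilon,E_*+\epsilon]}(H)$. The resulting operator differs from $T_h^{n,\epsilon}$ by $O(h)$ in norm. Apply Lemma 9 to continuous functions that vanish near $[0,\infty)$ and increase to $1_{(-\infty,0)}$. We obtain
$$\operatorname{Lim}h^2n_-(t_\mu)\ge\tau\big(1_{(-\infty,0)}(T^{n,\epsilon})\big)-4\rho([E_*-\epsilon,E_*+\epsilon]).\tag{15}$$
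We let $n\to\infty$ and then $\epsilon\to0$. The last term tends to zero. We estimate the other term on each trajectory.

**Aperiodic trajectories.** Conjugating by $e^{iE_*s}$, we may take $E_*=0$ in this part. Since $g_\epsilon$ is odd and $\chi_n$ is even, complex conjugation sends $T^{n,\epsilon}$ to $-T^{n,\epsilon}$. If $N^{n,\epsilon}$ is the projection onto the closure of the range of $T^{n,\epsilon}$, it follows that
$$\operatorname{Tr}\big(1_I1_{(-\infty,0)}(T^{n,\epsilon})1_I\big)=\tfrac12\operatorname{Tr}(1_IN^{n,\epsilon}1_I).$$

Let $f\in L^2(I)$ satisfy the four conditions $\int f=0$ and $\int\omega^jf=0$. Then $f$ and $\omega^jf$ have primitives supported in $\bar I$. Since $Eg_\epsilon(E)\to1$ boundedly for $E\ne0$, we have, in $L^2(\mathbb R)$,
$$\lim_{\epsilon\to0}\lim_{n\to\infty}T^{n,\epsilon}f=u_f,\qquad u_f(s)=i\int_{-\infty}^s\big(1-\omega(s)\cdot\omega(s')\big)f(s')\,ds'.$$
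The function $u_f$ is supported in $\bar I$.

The reflections cut $I$ into $p_I+1$ pieces. The values of $u_f$ on these pieces depend on the integrals of $f$ over them through a strictly lower triangular matrix with nonzero subdiagonal entries. This matrix has rank $p_I$. So the $u_f$ form a space of dimension at least $p_I-4$.

For each vector $u$ of an orthonormal basis of that space, $\|N^{n,\epsilon}u\|$ has iterated lower limit one. Therefore
$$\liminf_{\epsilon\to0}\liminf_{n\to\infty}\operatorname{Tr}\big(1_I1_{(-\infty,0)}(T^{n,\epsilon})1_I\big)\ge\frac{p_I-4}2.\tag{16}$$

**Periodic trajectories.** Since $\rho(\{E_*\})=0$, we have $E_*\notin\operatorname{spec}D$ for almost every $(z,\beta)$. On a period starting at a reflection, $(D-E_*)^{-1}$ has kernel
$$\tfrac12e^{iE_*(s-s')}\big(c+i\operatorname{sgn}(s-s')\big),\qquad c=\cot\frac{\beta-E_*\ell}2 .$$
For small $\epsilon$, $g_\epsilon(D)$ equals this resolvent. Then, as $n\to\infty$, $T^{n,\epsilon}$ converges strongly to the operator whose kernel is the one above multiplied by $1-\omega(s)\cdot\omega(s')$. The form of that operator is $\frac12Q_c$, evaluated on the integrals of $e^{-iE_*s}f$ over the $p$ chords. Hence
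$$\liminf_{\epsilon\to0}\liminf_{n\to\infty}n_-(T^{n,\epsilon})\ge n_-(Q_c).\tag{17}$$

**Conclusion.** Combine (14)–(17) using Fatou's lemma and (2), and let $|I|\to\infty$. Put $\mathcal N_\delta(z,\beta)=\#(\operatorname{spec}D\cap[-\delta,0])$. Expanding $\rho([-\delta,0])$ by Lemma 8, we obtain
$$\gamma\ge\frac{(1-\vartheta)|\partial\Omega|}{8\pi}-\frac{2\delta|Z_{\rm ap}|}{(2\pi)^3}+\frac1{4\pi^2}\int_{Z_{\rm per}}\!\int\frac{n_-(Q_c)-2\mathcal N_\delta}{\ell}\,dP_z(\beta)\,dz .$$

By Lemma 5, almost every periodic trajectory is nonplanar. Fix one, and take $\delta<2\pi/\ell$, so that $\mathcal N_\delta\le1$. If $\mathcal N_\delta=1$, then $c\ge\cot(\delta\ell/2)$, which tends to $+\infty$ as $\delta\to0$. Lemma 6 therefore gives
$$n_-(Q_c)-2\mathcal N_\delta\ge p/6$$
for all sufficiently small $\delta$, uniformly over the $\beta$ for which $c$ is defined.

The integrand in $z$ is bounded below by a constant multiple of $-m_z([-1,0])$, which is integrable. Let $\delta\to0$ through admissible values. Fatou's lemma and (2) yield
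$$\gamma\ge\frac{(1-\vartheta)|\partial\Omega|}{8\pi}+\frac{\vartheta|\partial\Omega|}{24\pi}.$$
This proves Theorem 1. ∎

## 6. Consequences and sharpness

**Proof of Corollary 2.** Weyl's law gives $\lambda_k\sim(6\pi^2k/|\Omega|)^{2/3}$. The isoperimetric inequality gives $|\partial\Omega|^3\ge36\pi|\Omega|^2$. Since $N_D(\lambda_k)\ge k$, Theorem 1 implies
$$\liminf_{k\to\infty}\frac{N_M(\lambda_k)-2k}{k^{2/3}}\ge\frac{(36\pi)^{2/3}}{24}=0.974\ldots$$
This proves the second inequality. For the first, take $c_\Omega=\min(0.97,k_0^{-2/3})$ and use Rohleder's theorem for $k<k_0$. ∎

**Sharpness.** Every polyhedron has $\vartheta=0$. Indeed, unfolding a periodic trajectory gives $x+\ell\omega=gx$, with $g$ in the countable group generated by the reflections in the faces. So each $x$ admits only countably many periodic directions.

On the cube $(0,\pi)^3$, each $n\in\mathbb N_0^3$ contributes the Maxwell eigenvalue $|n|^2$ twice if no entry of $n$ vanishes, and once if exactly one vanishes. Thus
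$$\#\{j:\alpha_j\le\lambda\}-2N_D(\lambda)\sim\frac{3\pi}4\lambda=\frac{|\partial\Omega|}{8\pi}\lambda .$$
The multiplicities are $o(\lambda)$. Hence the cube attains equality in the first inequality of Theorem 1, and the exponent $2/3$ in Corollary 2 cannot be increased.

**Proof of Proposition 3.** Let $\lambda=\lambda_k$, $\mathcal W=\ker(A-\lambda)$ and $m=\dim\mathcal W$. Let $\mathcal E$ be the Dirichlet spectral subspace for $[0,\lambda]$. Project $\mathcal E^3$ onto the spectral subspace $\{B<\lambda\}$, and let $\mathcal Z$ be the kernel of this map. By (1),
$$N_M(\lambda)\ge2N_D(\lambda)+m-\dim\mathcal Z .$$
It suffices to show that $\dim\mathcal Z\le m-1$ when $m\le2$.

For $u\in\mathcal Z$, the number $\mathfrak b[u]-\lambda\|u\|^2$ is both nonpositive and nonnegative. Hence $u\in\mathcal W^3\cap\ker(B-\lambda)$, and (1) gives $\operatorname{div}u\in\mathcal W$. On the other hand, for $\phi\in\mathcal W$,
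$$2\partial_j\phi=-(A-\lambda)(x_j\phi)\perp\mathcal W.$$
So $\operatorname{div}u=0$. Write $u=\sum a_l\phi_l$, with $a_l\in\mathbb C^3$ and a basis $(\phi_l)$ of $\mathcal W$. Extending by zero and taking Fourier transforms gives
$$\sum_l(a_l\cdot\xi)\hat\phi_l(\xi)=0,$$
where the $\hat\phi_l$ are linearly independent entire functions.

For $m=1$ this forces $u=0$. For $m=2$, a nonzero solution has $a_1,a_2$ linearly independent. Any other solution $(a_1',a_2')$ satisfies $(a_1\cdot\xi)(a_2'\cdot\xi)=(a_1'\cdot\xi)(a_2\cdot\xi)$. By unique factorization it is a multiple of $(a_1,a_2)$. Thus $\dim\mathcal Z\le m-1$ in both cases.

The statement about the ball can be read off from its classical spectrum [H, Ch. 6]. Let $\psi_l(x)=xj_l(x)$, where $j_l$ is the spherical Bessel function. On the unit ball, the numbers $\sqrt{\lambda_j}$ are the positive zeros of $\psi_l$ for $l\ge0$. The numbers $\sqrt{\alpha_j}$ are the positive zeros of $\psi_l$ and of $\psi_l'$ for $l\ge1$. Each zero has multiplicity $2l+1$. The zeros below $5$ are:

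| function | $\psi_1'$ | $\psi_0$ | $\psi_2'$ | $\psi_1$ | $\psi_3'$ |
|---|---|---|---|---|---|
| zero | $2.744$ | $\pi$ | $3.870$ | $4.493$ | $4.973$ |
| multiplicity | 3 | 1 | 5 | 3 | 7 |

Exactly eight Maxwell eigenvalues lie below the square of the first zero of $\psi_1$, and that square belongs to both spectra. Hence $\alpha_9=\lambda_2=\lambda_3=\lambda_4$. ∎
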